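\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{result}[theorem]{Result}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\zt}{\zeta}
\newcommand{\eps}{\varepsilon}
\newcommand{\rank}{{\sf rank}}

\begin{document}

\title[The squeezing function of a product]{The squeezing function of a product:
a short proof, \\ the case of equality, and retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bharali, Borah and Gorai showed that a bounded pseudoconvex domain whose squeezing
function exceeds $1/\sqrt{m}$ somewhere is not biholomorphic to a product of $m$
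factors, provided that the domain is contractible or that the factors have dimension
at least two. Their proof uses Globevnik's theorem on proper holomorphic discs and
boundary values in Hardy spaces. We prove their theorem by applying the Schwarz lemma
once, to an explicit disc. This requires no hypothesis of pseudoconvexity,
contractibility or dimension. The same disc shows that only products of balls attain
the bound $1/\sqrt{m}$, and it gives a short computation of the squeezing function of
a bounded symmetric domain.
\end{abstract}

\keywords{Squeezing function, product domains, Schwarz lemma, bounded symmetric domains}
\subjclass[2020]{Primary: 32F45; Secondary: 32H02, 32M15}

\maketitle

\section{Introduction and statement of results}\label{S:intro}

Let $D\subset\Cn$ be a bounded domain, let $z\in D$, and let $\B^n$ be the Euclidean
unit ball. Call a pair $(F,r)$ \emph{admissible at $z$} if $F:D\to\B^n$ is holomorphic
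and injective, $r>0$, and
\[
  F(z)=0, \qquad r\B^n\subseteq F(D).
\]
The \emph{squeezing function} of $D$ is the biholomorphic invariant
\[
  s_D(z)\,:=\,\sup\{r : (F,r)\text{ is admissible at $z$ for some $F$}\}.
\]
Its definition is due to Deng--Guan--Zhang \cite{DGZ}, and has its origins in work of
Liu--Sun--Yau \cite{LSY} and Yeung \cite{Yeung}. This note concerns the upper bound
that a product structure imposes on $s_D$.

\subsection{Product domains}
A domain is \emph{irreducible} if it admits no biholomorphism onto a product of domains
of smaller dimension. Our purpose is to give a short proof of the following theorem.

\begin{result}[Bharali--Borah--Gorai, {\cite[Theorem~1.1]{BBG}}]\label{R:BBG}
Let $D\subset\Cn$ be a bounded pseudoconvex domain and let $2\leq m\leq n$. Suppose
that $s_D(z)>1/\sqrt{m}$ at some point $z\in D$.
\begin{enumerate}[leftmargin=27pt, label=$(\alph*)$]
  \item If $D$ is contractible, then no product of $m$ or more irreducible domains is
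  biholomorphic to $D$.
  \item If $m\leq n/2$, then no product of $m$ domains, each of dimension at least $2$,
  is biholomorphic to $D$.
\end{enumerate}
\end{result}

Both parts are contained in one statement, which places no conditions on the factors.

\begin{theorem}\label{T:product}
Let $D\subset\Cn$ be a bounded domain that is biholomorphic to
$D_1\times\dots\times D_m$, where each $D_j$ is a domain in $\C^{n_j}$, $n_j\geq 1$.
Then
\[
  s_D(z)\,\leq\,1/\sqrt{m} \quad \forall z\in D.
\]
\end{theorem}

Indeed, a domain violating either part of Result~\ref{R:BBG} would be biholomorphic to
a product of $p\geq m$ factors. Theorem~\ref{T:product} would then give
$s_D\leq 1/\sqrt{p}\leq 1/\sqrt{m}$ on all of $D$, contrary to hypothesis.
\smallskip

The proof in \cite{BBG} develops an argument of Alexander \cite{Alexander} and Kubota
\cite{Kubota}. It finds a \emph{proper} holomorphic disc in each factor, and then
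estimates boundary values using Fatou's theorem and Parseval's identity on the polydisc.
The proper discs come from a deep theorem of Globevnik \cite{Globevnik} or, for planar
factors, from the Riemann mapping theorem. This is the source of the hypotheses in
Result~\ref{R:BBG}.

Our observation is that the discs need not approach the boundary. It is enough that
their derivatives at the origin be large, and an admissible pair $(F,r)$ supplies such
discs by itself: the components of $F^{-1}$, restricted to linear discs in $r\B^n$.
Thus no existence theorem for discs and no boundary theory is needed.
\smallskip

The individual devices that we use are familiar ones.
\begin{itemize}[leftmargin=22pt]
  \item For unit balls of normed spaces, the Schwarz lemma turns extremal problems of
  this kind into linear ones. See Dineen--Timoney \cite{DT}, who generalise results of
  Alexander \cite{Alexander} and Lempert \cite{Lempert}. This is the earlier work
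  closest to ours in method.
  \item The choice of signs in Lemma~\ref{L:signs} is the usual way to see that the
  Banach--Mazur distance from $\ell^m_\infty$ to $\ell^m_2$ is at least $\sqrt{m}$.
  \item Restricting $F^{-1}$ to $r\B^n$ is the standard way to compare $s_D$ with
  invariant metrics; see \cite{Yeung, NV}. Assembling a disc factor by factor is how
  one proves the product formula for the Kobayashi--Royden metric; see \cite{JP}.
\end{itemize}
What we contribute is their combination, which applies to arbitrary factors. We are not
aware of an earlier statement of Theorem~\ref{T:product} in this generality.

\subsection{Two complements}
The next two theorems come from the same disc, and play no part in the proof of
Theorem~\ref{T:product}. The first shows that the constant $1/\sqrt{m}$ is sharp and
determines when it is attained.

\begin{theorem}\label{T:equality}
Let $D$ be as in Theorem~\ref{T:product} and let $z\in D$. Then $s_D(z)=1/\sqrt{m}$ if
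and only if $D_j$ is biholomorphic to $\B^{n_j}$ for every $j$.
\end{theorem}

The second says that it suffices for the product to be a holomorphic retract of $D$.

\begin{theorem}\label{T:retract}
Let $D\subset\Cn$ be a bounded domain and let $X$ be a product of $m$ domains of
positive dimension. Suppose $\iota:X\to D$ and $\pi:D\to X$ are holomorphic maps with
$\pi\circ\iota={\sf id}_X$. Then $s_D\leq 1/\sqrt{m}$ on $\iota(X)$.
\end{theorem}

From Theorem~\ref{T:retract} we recover the formula $s_D\equiv 1/\sqrt{\rank(D)}$ for a
bounded symmetric domain $D$. This formula is known. Kubota \cite{Kubota} treated the
classical domains, Chu--Kim--Kim \cite{CKK} the remaining ones, and
\cite[Theorem~1.3]{BBG} gives a uniform proof.
\smallskip

Section~\ref{S:lemmas} contains two elementary lemmas. These and
Section~\ref{S:product} make up the entire proof of Theorem~\ref{T:product}. The two
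complements are proved in Sections~\ref{S:equality} and~\ref{S:retract}.

\section{Two elementary lemmas}\label{S:lemmas}

We write $\D$ for the unit disc, and $\langle\cdot\,,\cdot\rangle$ and $\|\cdot\|$ for
the standard inner product and norm on $\Cn$. We shall use the textbook fact that an
injective holomorphic map between domains of the same dimension has open image and a
holomorphic inverse.

\begin{lemma}\label{L:signs}
Let $u_1,\dots,u_m\in\Cn$. The mean of $\|\eps_1u_1+\dots+\eps_mu_m\|^2$ over all
$\eps\in\{\pm1\}^m$ equals $\sum_j\|u_j\|^2$. In particular, some choice of signs gives
at least this value.
\end{lemma}
\begin{proof}
Expand the square. For $i\neq j$, the mean of $\eps_i\eps_j$ is $0$.
\end{proof}

\begin{lemma}\label{L:schwarz}
If $h:\D\to\B^n$ is holomorphic and $h(0)=0$, then $\|h'(0)\|\leq 1$.
\end{lemma}
\begin{proof}
Write $h'(0)=\|h'(0)\|\,e$ with $\|e\|=1$, and apply the classical Schwarz lemma to the
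function $\langle h,e\rangle:\D\to\D$.
\end{proof}

\section{The proof of Theorem~\ref{T:product}}\label{S:product}

\begin{proof}[The proof of Theorem~\ref{T:product}]
Let $(F,r)$ be admissible at $z$. We must show that $r\sqrt{m}\leq 1$. Identify $D$
with $D_1\times\dots\times D_m$, and write
\[
  G=(G_1,\dots,G_m):=F^{-1}, \qquad G_j:F(D)\to D_j, \qquad A:=F'(z).
\]
Then $G(0)=z$ and $G'(0)=A^{-1}$. Let $V_j$ be the $j$-th summand of
$\Cn=\C^{n_1}\oplus\dots\oplus\C^{n_m}$, and set $E_j:=A(V_j)\neq\{0\}$.

Given unit vectors $u_j\in E_j$, $j=1,\dots,m$, define
\begin{equation}\label{E:disc}
  h(\zt)\,:=\,F\big(G_1(r\zt u_1),\dots,G_m(r\zt u_m)\big), \quad \zt\in\D.
\end{equation}
This makes sense because $r\zt u_j\in r\B^n\subseteq F(D)$ and because $D$ is a product.
The map $h:\D\to\B^n$ is holomorphic, and $h(0)=F(z)=0$. The vector $A^{-1}u_j$ lies in
$V_j$, so its $j$-th block is $G_j'(0)u_j$ and its other blocks vanish. By the chain
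rule,
\begin{equation}\label{E:deriv}
  h'(0)\,=\,rA\big(G_1'(0)u_1,\dots,G_m'(0)u_m\big)
  \,=\,rA\sum_{j=1}^m A^{-1}u_j\,=\,r\sum_{j=1}^m u_j.
\end{equation}
By Lemma~\ref{L:signs}, after replacing some of the $u_j$ by $-u_j$, we may assume that
$\|\sum_ju_j\|\geq\sqrt{m}$. Lemma~\ref{L:schwarz} now gives
$r\sqrt{m}\leq\|h'(0)\|\leq 1$.
\end{proof}

\section{The proof of Theorem~\ref{T:equality}}\label{S:equality}

Here we need to know that the supremum defining $s_D$ is attained.

\begin{result}[Deng--Guan--Zhang, {\cite[Theorem~2.1]{DGZ}}]\label{R:extremal}
For every bounded domain $D\subset\Cn$ and every $z\in D$, there is a map $F$ such that
$(F,s_D(z))$ is admissible at $z$.
\end{result}

\begin{proof}[The proof of Theorem~\ref{T:equality}]
The domain $P:=\B^{n_1}\times\dots\times\B^{n_m}$ is homogeneous and satisfies
$\B^n\subseteq P\subseteq\sqrt{m}\,\B^n$. Hence $s_P\geq 1/\sqrt{m}$ everywhere, and
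equality holds by Theorem~\ref{T:product}.
\smallskip

Conversely, suppose $s_D(z)=1/\sqrt{m}=:r$, and choose $F$ so that $(F,r)$ is admissible
at $z=(z_1,\dots,z_m)$. We keep the notation of Section~\ref{S:product} and put
$B_j:=E_j\cap r\B^n$. We first show that
\begin{equation}\label{E:additive}
  F\big(G_1(w_1),\dots,G_m(w_m)\big)\,=\,w_1+\dots+w_m
  \quad \forall (w_1,\dots,w_m)\in B_1\times\dots\times B_m.
\end{equation}

Let $u_j\in E_j$ be arbitrary unit vectors. By \eqref{E:deriv} and
Lemma~\ref{L:schwarz}, $\|\sum_j\eps_ju_j\|^2\leq m$ for every choice of signs. The mean
of these numbers is $m$, so each of them equals $m$. Thus, for the disc \eqref{E:disc},
$e:=h'(0)$ is a unit vector. The equality case of the classical Schwarz lemma gives
$\langle h(\zt),e\rangle=\zt$, whence
\[
  \|h(\zt)-\zt e\|^2\,=\,\|h(\zt)\|^2-|\zt|^2\,<\,1-|\zt|^2 \quad \forall \zt\in\D.
\]
By the maximum principle, $h(\zt)=\zt e=r\zt\sum_ju_j$. This proves \eqref{E:additive}
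when $\|w_1\|=\dots=\|w_m\|=t$, for any $t\in(0,r)$. Apply the maximum principle to the
difference of the two sides, in each of the variables $w_1,\dots,w_m$ in turn. We obtain
\eqref{E:additive} whenever all $\|w_j\|\leq t$, and hence in general.
\smallskip

By symmetry, it suffices to show that $D_1$ is biholomorphic to the ball $B_1$. Consider
the injective holomorphic map
\[
  f(x)\,:=\,F(x,z_2,\dots,z_m), \quad x\in D_1.
\]
By \eqref{E:additive}, $f(G_1(w_1))=w_1$ for $w_1\in B_1$, so $B_1\subseteq f(D_1)$.
For fixed $w_j\in B_j$, $j\geq 2$, it also follows from \eqref{E:additive} that
\begin{equation}\label{E:slice}
  f(x)\in E_1 \quad\text{and}\quad
  F\big(x,G_2(w_2),\dots,G_m(w_m)\big)\,=\,f(x)+w_2+\dots+w_m
\end{equation}
for all $x\in G_1(B_1)$. Since $G_1'(0)$ maps $E_1$ isomorphically onto $\C^{n_1}$, the
set $G_1(B_1)$ contains a neighbourhood of $z_1$. By the identity theorem,
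\eqref{E:slice} holds for all $x\in D_1$.

Now fix $x\in D_1$ and $t\in(0,r)$, and take $w_j\in B_j$ of norm $t$, $j\geq 2$. By
Lemma~\ref{L:signs}, we may change the signs of the $w_j$ so that
\[
  \|f(x)\|^2+(m-1)t^2\,\leq\,\|f(x)+w_2+\dots+w_m\|^2.
\]
(The sign of $f(x)$ can be kept, since reversing all signs preserves the norm.) The
right-hand side is less than $1$, by \eqref{E:slice}. Letting $t\to r$, we get
$\|f(x)\|^2\leq 1-(m-1)r^2=r^2$. Thus $B_1\subseteq f(D_1)\subseteq\overline{B}_1$. As
$f:D_1\to E_1$ is injective and $\dim E_1=n_1$, its image is open in $E_1$. Therefore
$f$ maps $D_1$ biholomorphically onto $B_1$.
\end{proof}

\section{The proof of Theorem~\ref{T:retract}, and bounded symmetric domains}
\label{S:retract}

\begin{proof}[The proof of Theorem~\ref{T:retract}]
Write $X=X_1\times\dots\times X_m$. Fix $x\in X$ and let $(F,r)$ be admissible at
$\iota(x)$. Set
\[
  H:=F\circ\iota:X\to\B^n, \qquad G=(G_1,\dots,G_m):=\pi\circ F^{-1}:F(D)\to X.
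\]
Then $H(x)=0$, $G(0)=x$ and $G\circ H={\sf id}_X$. In particular, $H'(x)$ is injective.
So we can choose, for each $j$, a vector $v_j$ tangent to the $j$-th factor of $X$ such
that $u_j:=H'(x)v_j$ is a unit vector. By Lemma~\ref{L:signs}, we may also arrange that
$\|\sum_ju_j\|\geq\sqrt{m}$. Since $G'(0)u_j=v_j$, the disc
\[
  h(\zt)\,:=\,H\big(G_1(r\zt u_1),\dots,G_m(r\zt u_m)\big), \quad \zt\in\D,
\]
satisfies $h(0)=0$ and $h'(0)=rH'(x)\sum_jv_j=r\sum_ju_j$. By Lemma~\ref{L:schwarz},
$r\sqrt{m}\leq 1$.
\end{proof}

For the application to symmetric domains, we quote the classical polar decomposition in
the Harish-Chandra realisation. For a domain of rectangular matrices, it is the singular
value decomposition.

\begin{result}[see {\cite[Chapters~3--5]{Loos}, \cite{FK}}]\label{R:polar}
Let $D$ be a bounded symmetric domain of dimension $n$ and rank $k$. There exist a
complex norm $N$ on $\Cn$, orthonormal vectors $e_1,\dots,e_k\in\Cn$, and a group $K$ of
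unitary maps of $\Cn$ such that:
\begin{enumerate}[leftmargin=27pt, label=$(\alph*)$]
  \item $D$ is biholomorphic to $\{w\in\Cn: N(w)<1\}$;
  \item every $w\in\Cn$ has the form $g(\sum_jt_je_j)$ with $g\in K$ and $t\in\C^k$;
  \item $N\big(g(\sum_jt_je_j)\big)=\max_j|t_j|$ for all $g\in K$ and $t\in\C^k$.
\end{enumerate}
\end{result}

This is usually stated for irreducible $D$. It passes to products on taking the
orthogonal sum of the spaces, the maximum of the norms and the product of the groups,
because the rank is additive.

\begin{theorem}[\cite{Kubota, CKK, BBG}]\label{T:bsd}
If $D$ is a bounded symmetric domain of rank $k$, then $s_D\equiv 1/\sqrt{k}$.
\end{theorem}
\begin{proof}
We may take $D=\{N<1\}$. As $D$ is homogeneous, it is enough to compute $s_D(0)$. Parts
$(b)$ and $(c)$ of Result~\ref{R:polar} give $N(w)\leq\|w\|\leq\sqrt{k}\,N(w)$ for all
$w$. Hence $\B^n\subseteq D\subseteq\sqrt{k}\,\B^n$, and $s_D(0)\geq 1/\sqrt{k}$.

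By part $(c)$, $\iota(t):=\sum_jt_je_j$ maps $\D^k$ into $D$. By part $(c)$ and the
Hahn--Banach theorem, each functional $\sum_it_ie_i\mapsto t_j$ extends to a linear
functional $\pi_j$ on $\Cn$ with $|\pi_j|\leq N$. Then $\pi:=(\pi_1,\dots,\pi_k)$ maps
$D$ into $\D^k$, and $\pi\circ\iota={\sf id}_{\D^k}$. Theorem~\ref{T:retract} gives
$s_D(0)\leq 1/\sqrt{k}$.
\end{proof}

\end{document}
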